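\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
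\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}

\title[Jordan--H\"older property and intersections of quadrics]{Failure of the Jordan--H\"older property on intersections of two quadrics in $\mathbb{P}^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of every smooth intersection of two quadrics in $\bP^6$ has maximal semi-orthogonal decompositions of two different lengths.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A semi-orthogonal decomposition of the derived category $\Db(X)$ of a smooth projective variety is called \emph{maximal} if its components are nonzero and cannot be decomposed further.
One says that $\Db(X)$ has the \emph{Jordan--H\"older property} if any two maximal decompositions have the same components, up to order and equivalence.

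The interest in this property comes from Kuznetsov's approach to the rationality problem for cubic fourfolds \cite{Kuz10}.
If it always held, the components which do not occur on varieties of dimension at most $\dim X-2$ would form a birational invariant of $X$.
The property is known for curves \cite{Oka} and for the projective plane \cite{Pir}.
It is false in general.
B\"ohning, Graf von Bothmer and Sosna \cite{BBS} found the first counterexample on the classical Godeaux surface, and Kuznetsov gave a rational one by realizing a quiver of Bondal geometrically:

\begin{theorem}[{=\cite[Section~2]{Kuz13}}]\label{thm:Kuz}
There is a blow-up $Y$ of $\bP^3$, successively along two smooth rational curves, such that $\Db(Y)$ has a full exceptional collection and also a shorter exceptional collection which cannot be extended.
\end{theorem}

Phantom categories are another source of such collections:

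\begin{theorem}[{=\cite[Theorem~1.1]{Kra}}]\label{thm:Krah}
The blow-up of $\bP^2_{\mathbb{C}}$ at ten general points carries an exceptional collection of thirteen line bundles which is not full.
\end{theorem}

Orlov's blow-up formula transports the latter example to Fano varieties of every dimension at least four \cite[Problem~21]{Rep}.
Haiden and Wu \cite{HW} showed that the property still fails if all components are required to carry stability conditions.

Apart from the Godeaux surface, these varieties are assembled from blow-ups, products and projective bundles so as to contain a prescribed category, and all of them have Picard rank greater than one.
This leaves open whether the Jordan--H\"older property holds for smooth Fano complete intersections in projective space, the class to which cubic fourfolds belong.
In this paper we show that it does not.
We work over an algebraically closed field $\kk$ of characteristic zero.

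\begin{theorem}[{=Theorem~\ref{thm:main}, MAIN RESULT}]\label{thm:intro}
Let $X\subset\bP^6$ be a smooth complete intersection of two quadrics.
Then $\Db(X)$ has a maximal semi-orthogonal decomposition with twelve components and another one with eleven components.
Moreover, $X$ carries an exceptional collection of length ten which is not contained in any longer one.
\end{theorem}

The variety $X$ is a Fano fourfold of Picard rank one and index three, and no generality assumption is needed.
We know of no earlier counterexample which is a complete intersection.

As in \cite{Kuz13}, we find three consecutive members of a full exceptional collection which generate a category with a non-extendable exceptional object.
Our triple comes from the ideal sheaves of two disjoint planes on $X$.
It generates the gluing of $\Db(\bP^1)$ with one exceptional object along four points, whereas Bondal's quiver is the gluing along two points.
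Gluings of a curve with one exceptional object along the structure sheaf, and the unexpected exceptional objects in them, are studied by Alexeev and Kuznetsov \cite{AK}.

The Euler form shows at once that the complement of our exceptional object contains no exceptional object.
It cannot exclude a phantom component, so it does not show that the resulting decomposition is maximal.
Most of the paper is devoted to this point.

The construction uses that a plane has codimension two in $X$, and it does not carry over to other dimensions.
We also do not determine whether the new component embeds in the derived category of a surface.
In particular, we leave the following open.

\begin{question}
Does the Jordan--H\"older property hold for smooth Fano hypersurfaces, or for smooth intersections of two quadrics of dimension at least five?
\end{question}

\subsection{Outline}
Section~\ref{subsec:sod} fixes the conventions, and Section~\ref{subsec:quadrics} collects the known facts on intersections of two quadrics that we use.
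In Section~\ref{subsec:N} we attach a triangulated category $\cN$ to four points of $\bP^1$ divided into two pairs.
Its objects are complexes on $\bP^1$ equipped with a map from the fibres over the first pair to the fibres over the second.
Section~\ref{subsec:triple} finds this category on $X$.

\begin{proposition}[{=Proposition~\ref{prop:decomposition}}]
The category $\Db(X)$ has a semi-orthogonal decomposition whose components are ten exceptional objects and a category of the form $\cN$.
\end{proposition}

Sections~\ref{subsec:rank} and~\ref{subsec:torsion} study the decompositions of $\cN$.
As in \cite{Oka,Pir}, we decompose a skyscraper sheaf.
Semi-orthogonality then determines the dimension of a certain algebra of matrices.
This dimension is so large that the algebra must contain idempotents of rank one, and an Euler characteristic computation shows that two of them are incompatible.
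Components of finite support are treated separately.

\begin{proposition}[{=Proposition~\ref{prop:indecomposable}}]
The category $\cN$ has no nontrivial semi-orthogonal decomposition.
\end{proposition}

The two propositions are combined in Section~\ref{subsec:proof}.
The one step which needs dg enhancements is carried out in Appendix~\ref{app}.

\section{Preliminaries}

\subsection{Semi-orthogonal decompositions}\label{subsec:sod}
All triangulated categories are $\kk$-linear and come with a dg enhancement.
We write $\RHom$ for the complex of morphisms, $\Ext^\bullet$ for its total cohomology, and $\fib(f)$ for the cone of $f$ shifted by $[-1]$.
For a finite-dimensional graded vector space $K$, we write $\dim K$ for the total dimension and $\chi(K)$ for the Euler characteristic.

\begin{definition}
A \emph{semi-orthogonal decomposition} $\cT=\langle\cA_1,\dots,\cA_n\rangle$ is a sequence of admissible subcategories which generate $\cT$ and satisfy $\RHom(\cA_j,\cA_i)=0$ for $j>i$.
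A nonzero category is \emph{indecomposable} if $\cT=\langle\cA,\cB\rangle$ implies $\cA=0$ or $\cB=0$.
\end{definition}

Here \emph{admissible} means that the inclusion has both adjoints, which we call the left and the right \emph{projection}.
For decompositions of the derived category of a smooth projective variety, or of an admissible subcategory of it, this condition follows from the other two \cite{BK}.

An object $E$ is \emph{exceptional} if $\RHom(E,E)=\kk$.
It generates an admissible subcategory equivalent to $\Db(\kk)$, which is indecomposable and which we denote again by $E$.
A semi-orthogonal sequence of exceptional objects is an \emph{exceptional collection}, and it is \emph{full} if it generates.
We use freely that mutations preserve the equivalence classes of the components \cite{BK}.

\subsection{Intersections of two quadrics}\label{subsec:quadrics}
From now on $X\subset\bP^6$ is a smooth complete intersection of two quadrics.
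We have $\omega_X=\cO_X(-3)$, and the sheaves $\cO_X(-1)$ and $\cO_X(-2)$ are acyclic.

\begin{theorem}[{\cite[Proposition~2.1]{Rei}}]\label{thm:Reid}
In suitable coordinates $X$ is given by
\[
\sum_{j=0}^6u_j^2=\sum_{j=0}^6\lambda_ju_j^2=0,
\]
with $\lambda_0,\dots,\lambda_6$ distinct.
In particular, the discriminant of the pencil of quadrics containing $X$ has seven simple roots.
\end{theorem}

The planes on $X$ are described in \cite{Rei}.
We need only the following fact.

\begin{lemma}\label{lem:planes}
The fourfold $X$ contains two disjoint planes $\Pi$ and $\Pi'$.
\end{lemma}
\begin{proof}
Choose $c_j$ with $c_j^2=\prod_{i\ne j}(\lambda_j-\lambda_i)^{-1}$.
By Lagrange interpolation, $\sum_jc_j^2f(\lambda_j)=0$ for every polynomial $f$ of degree at most five.
Hence the vectors $(c_jp(\lambda_j))_j$ with $\deg p\le2$ define a plane $\Pi\subset X$.
Let $\Pi'$ be its image under the change of sign of the last three coordinates.
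If polynomials $p$ and $p'$ give the same vector for $\Pi$ and $\Pi'$ respectively, then $p=p'$ by the first four coordinates, and then $p=0$ by the last three.
\end{proof}

Let $\bX$ be the weighted projective line with weight two at the seven roots of the discriminant.
Its Grothendieck group has rank nine.

\begin{theorem}[{\cite[Corollary~5.7]{Kuz08}}]\label{thm:HPD}
There is a semi-orthogonal decomposition
\[
\Db(X)=\langle\cK,\cO_X,\cO_X(1),\cO_X(2)\rangle
\]
with $\cK\simeq\Db(\operatorname{coh}\bX)$.
\end{theorem}

\begin{theorem}[{\cite{Mel}, see also \cite[Section~2.2]{AMM} and \cite{Sun}}]\label{thm:Meltzer}
Every exceptional collection of sheaves on a weighted projective line is contained in a full exceptional collection.
\end{theorem}

\begin{corollary}\label{cor:extend}
For every exceptional pair $(E_1,E_2)$ in $\cK$ there is a full exceptional collection in $\Db(X)$ of the form
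\[
(P_1,\dots,P_7,E_1,E_2,\cO_X,\cO_X(1),\cO_X(2)).
\]
\end{corollary}
\begin{proof}
The category $\operatorname{coh}\bX$ is hereditary, so $E_1$ and $E_2$ correspond to shifts of sheaves.
Extend the pair to a full exceptional collection of $\cK$ by Theorem~\ref{thm:Meltzer}, and mutate the other seven objects to the left of $E_1$ and $E_2$.
\end{proof}

\subsection{Complexes on the projective line with a gluing map}\label{subsec:N}

\subsubsection{The category $\cN$}
Fix a set $Z\subset\bP^1$ of four distinct points and a partition
\[
Z=Z_+\sqcup Z_-,\qquad |Z_+|=|Z_-|=2.
\]
For $F\in\Db(\bP^1)$ and $z\in Z$, let $F_z=\mathrm{R}\Gamma(F\Lotimes\cO_z)$ be the derived fibre, and put $F_\pm=\bigoplus_{z\in Z_\pm}F_z$.

\begin{definition}\label{def:N}
The objects of $\cN$ are the pairs $(F,\theta)$, where $F\in\Db(\bP^1)$ and $\theta\colon F_+\to F_-$ is a morphism of complexes.
The complex of morphisms from $(F,\theta)$ to $(F',\theta')$ is
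\begin{equation}\label{eq:RHomN}
\fib\bigl(\RHom(F,F')\longrightarrow\RHom(F_+,F'_-)\bigr),
\qquad
\varphi\longmapsto\theta'\varphi_+-\varphi_-\theta .
\end{equation}
\end{definition}

This is a triangulated category, and the forgetful functor $\Phi\colon\cN\to\Db(\bP^1)$ is exact.
If $\Phi G=0$, then $G=0$.

\begin{lemma}\label{lem:noexc}
The category $\cN$ is nonzero and has no exceptional object.
\end{lemma}
\begin{proof}
It contains $(\cO_{\bP^1},0)$.
If $G=(F,\theta)$ and $\rk F=r$, then \eqref{eq:RHomN} gives $\chi(\Ext^\bullet(G,G))=r^2-4r^2\ne1$.
\end{proof}

\begin{proposition}\label{prop:gluing}
Let $\cT=\langle\cP,E\rangle$, where $\cP\simeq\Db(\bP^1)$ and $E$ is an exceptional object whose right projection to $\cP$ is $\cO_Z$.
Then $\cT$ contains an exceptional object $V$ whose right orthogonal is equivalent to $\cN$.
\end{proposition}

The proof is given in Appendix~\ref{app}.

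\subsubsection{The differential on the fibres}
Every object of $\Db(\bP^1)$ is a direct sum of shifts of indecomposable sheaves.
For $G\in\cN$, we call the indecomposable sheaves which occur in $\Phi G$ the \emph{constituents} of $G$, and we count them with multiplicity.
Each of them is a line bundle or a torsion sheaf $\cO/\mathfrak{m}_y^\ell$.

For $F\in\Db(\bP^1)$ and $z\in Z$, let $R_z(F)=H^\bullet(F_z)$.
Fix a generator of $\Ext^1(\cO_z,\cO_z)$.
Acting on the second factor of $F\Lotimes\cO_z$, it induces an operator $d$ of degree one on $R_z(F)$, and $d^2=0$ because $\Ext^2(\cO_z,\cO_z)=0$.
\emph{We always regard $R_z(F)$ as a complex with differential $d$.}
A morphism $F\to F'[n]$ induces a morphism of complexes $R_z(F)\to R_z(F')[n]$, and an exact triangle induces a long exact sequence whose maps commute with $d$ up to sign.

If $F$ is a line bundle, then $R_z(F)=\kk$.
If $F=\cO/\mathfrak{m}_z^\ell$, then $R_z(F)$ has dimension one in each of the degrees $-1$ and $0$.
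For $F=\cO_z$ this complex is acyclic, as one sees by tensoring the sequence
\begin{equation}\label{eq:m2}
0\to\cO_z\to\cO/\mathfrak{m}_z^2\to\cO_z\to0
\end{equation}
with $\cO_z$.

For finite-dimensional complexes $K$ and $K'$, let $\Cyc(K,K')$ be the graded space of cycles in $\Hom^\bullet(K,K')$.

\begin{lemma}\label{lem:cycles}
\begin{enumerate}
\item The map $\Cyc(K,K)\to\End^\bullet(H^\bullet K)$ is surjective, and its kernel has dimension $\frac12\bigl((\dim K)^2-(\dim H^\bullet K)^2\bigr)$.
\item If $K$ or $K'$ is acyclic, then $\chi(\Cyc(K,K'))+\chi(\Cyc(K',K))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The target is the cohomology of $\Hom^\bullet(K,K)$, and the kernel is the space of boundaries.

(2) The complex $L=\Hom^\bullet(K,K')$ is acyclic, and $\Hom^\bullet(K',K)$ is its dual.
The cycles of the dual are the functionals which vanish on the boundaries of $L$, that is, on $\Cyc(K,K')$.
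Hence $\chi(\Cyc(K',K))=\chi(L)-\chi(\Cyc(K,K'))$, and $\chi(L)=0$.
\end{proof}

For $G\in\cN$ we write $R_zG=R_z(\Phi G)$ and $R_\pm G=\bigoplus_{z\in Z_\pm}R_zG$.
The gluing map induces a graded linear map $\theta\colon R_+G\to R_-G$, which need not commute with $d$.
For $G,G'\in\cN$ put
\[
C(G,G')=\bigoplus_{z\in Z}\Cyc(R_zG,R_zG'),\qquad
D(G,G')=\Hom^\bullet(R_+G,R_-G').
\]
There are maps of graded vector spaces
\[
\Ext^\bullet(\Phi G,\Phi G')\xrightarrow{\ \ev\ }C(G,G')\xrightarrow{\ \delta\ }D(G,G'),
\]
where $\ev$ is the action on the fibres and $\delta(\varphi)=\theta'\varphi_+-\varphi_-\theta$.
By \eqref{eq:RHomN} they fit into a long exact sequence
\begin{equation}\label{eq:les}
\Ext^n(G,G')\to\Ext^n(\Phi G,\Phi G')\xrightarrow{\delta\circ\ev}D^n(G,G')\to\Ext^{n+1}(G,G').
\end{equation}
In particular, $\RHom(G,G')=0$ if and only if $\delta\circ\ev$ is bijective.

\section{Proof of the main theorem}

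\subsection{An exceptional triple attached to two planes}\label{subsec:triple}
Let $\Pi,\Pi'\subset X$ be disjoint planes, with ideal sheaves $I,I'\subset\cO_X$.
Let $U$ and $U'$ be the four-dimensional spaces of linear forms vanishing on $\Pi$ and $\Pi'$.
Choose coordinates $x_1,x_2,x_3,y_1,y_2,y_3,w$ on $\bP^6$ such that
\[
U=\langle x_1,x_2,x_3,w\rangle,\qquad U'=\langle y_1,y_2,y_3,w\rangle.
\]
Multiplication identifies $U\otimes U'$ with the space of quadratic forms vanishing on both planes.
The equations of $X$ therefore span a two-dimensional subspace $L\subset U\otimes U'$, which we view as a pencil of $4\times4$ matrices.

\begin{lemma}\label{lem:roots}
The determinant is a nonzero quartic form on $L$ with four simple roots.
\end{lemma}
\begin{proof}
Write $Q\in L$ as $Q=x^{t}Ay+w(\alpha^{t}x+\beta^{t}y)+\gamma w^2$, where $A$ is a $3\times3$ matrix.
Taking Schur complements gives the polynomial identity
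\[
\det\begin{pmatrix}0&A&\alpha\\A^{t}&0&\beta\\\alpha^{t}&\beta^{t}&2\gamma\end{pmatrix}
=-2\det A\cdot\det\begin{pmatrix}A&\alpha\\\beta^{t}&\gamma\end{pmatrix}.
\]
The left side is the discriminant of $Q$, and the last factor is the determinant of $Q$ as an element of $U\otimes U'$.
The claim follows from Theorem~\ref{thm:Reid}.
\end{proof}

\begin{lemma}\label{lem:ideal}
The sheaves $I$ and $I'$ are exceptional.
\end{lemma}
\begin{proof}
The conormal bundle of $\Pi$ in $X$ has the resolution
\[
0\to\cO_\Pi(-2)^{\oplus2}\to\cO_\Pi(-1)^{\oplus4}\to N^\vee\to0.
\]
Hence $N^\vee$ is acyclic and $\det N$ is trivial.
Since $\Pi$ is smooth of codimension two, $I$ has locally free resolutions of length one.
It follows that $\mathcal{H}om(I,I)=\cO_X$, that
\[
\mathcal{E}xt^1(I,I)\simeq\mathcal{E}xt^1(I,\cO_X)\otimes I\simeq\det N\otimes N^\vee\simeq N^\vee,
\]
and that the higher $\mathcal{E}xt$ sheaves vanish.
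So $\RHom(I,I)=\mathrm{R}\Gamma(\cO_X)=\kk$.
The same argument applies to $I'$.
\end{proof}

Let $I'^\vee$ be the derived dual of $I'$, and put
\[
E_1=I'^\vee(-1),\qquad E_2=\fib\bigl(U\otimes\cO_X\to I(1)\bigr).
\]

\begin{lemma}\label{lem:triple}
The triple $(E_1,E_2,\cO_X)$ is exceptional, and $E_1,E_2\in\cK$.
Moreover,
\[
\RHom(E_1,E_2)=L,\qquad\RHom(E_2,\cO_X)=U^\vee,\qquad\RHom(E_1,\cO_X)=U',
\]
all in degree zero, and the composition $U^\vee\otimes L\to U'$ is the contraction.
\end{lemma}
\begin{proof}
The sheaves $I(n)$ and $I'(n)$ are acyclic for $n=0,-1,-2$.
As the planes are disjoint, $J=I\Lotimes I'$ is the ideal sheaf of $\Pi\sqcup\Pi'$, and $J(-1)$ is acyclic as well.
Serre duality gives
\begin{align*}
\RHom(\cO_X(n),E_1)&=\mathrm{R}\Gamma(I'(n-2))^\vee[-4]=0\qquad(n=0,1,2),\\
\RHom(I(1),\cO_X)&=\mathrm{R}\Gamma(I(-2))^\vee[-4]=0,\\
\RHom(I(1),E_1)&=\mathrm{R}\Gamma(J(-1))^\vee[-4]=0.
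\end{align*}
Together with Lemma~\ref{lem:ideal}, this shows that $E_1\in\cK$ and that $(E_1,\cO_X,I(1))$ is an exceptional collection.
In the other direction we have
\begin{align*}
\RHom(E_1,\cO_X)&=\mathrm{R}\Gamma(I'(1))=U',\\
\RHom(\cO_X,I(1))&=\mathrm{R}\Gamma(I(1))=U,\\
\RHom(E_1,I(1))&=\mathrm{R}\Gamma(J(2))=(U\otimes U')/L,
\end{align*}
and composition is the multiplication of forms.
The last equality holds because quadratic forms on $\bP^6$ restrict surjectively to $\Pi\sqcup\Pi'$, with kernel $U\otimes U'$.

Thus $E_2$ is a shift of the left mutation of $I(1)$ through $\cO_X$, and the triple $(E_1,E_2,\cO_X)$ is exceptional.
For $n=1,2$ the functor $\RHom(\cO_X(n),-)$ kills both $\cO_X$ and $I(1)$, so $E_2\in\cK$.
The remaining assertions follow by applying $\RHom(E_1,-)$ and $\RHom(-,\cO_X)$ to the triangle defining $E_2$.
\end{proof}

\begin{proposition}\label{prop:decomposition}
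There are exceptional objects $P_1,\dots,P_7,V$ and a semi-orthogonal decomposition
\begin{equation}\label{eq:eleven}
\Db(X)=\langle P_1,\dots,P_7,\cN,V,\cO_X(1),\cO_X(2)\rangle,
\end{equation}
where $\cN$ is the category of Definition~\ref{def:N} for a suitable set $Z$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:triple}, the endomorphism algebra of $E_1\oplus E_2$ is the Kronecker algebra, placed in degree zero.
So $\cP=\langle E_1,E_2\rangle$ is equivalent to $\Db(\bP^1)$, in such a way that $E_1$ and $E_2$ correspond to $\cO(-1)$ and $\cO$, and $L=H^0(\bP^1,\cO(1))$.

Let $M\in\Db(\bP^1)$ be the right projection of $\cO_X$.
Then $\mathrm{R}\Gamma(M)=U^\vee$ and $\mathrm{R}\Gamma(M(1))=U'$, and multiplication by a nonzero $Q\in L$ is the map $U^\vee\to U'$ given by the matrix $Q$.
The cone of this map is the derived fibre of $M$ at the zero of the section $Q$.
By Lemma~\ref{lem:roots}, the support of $M$ is therefore a set $Z$ of four points.
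Since $\mathrm{R}\Gamma(M)$ has dimension four and lies in degree zero, $M\simeq\cO_Z$.

Proposition~\ref{prop:gluing} now gives $\langle E_1,E_2,\cO_X\rangle=\langle\cN,V\rangle$.
We substitute this in the collection of Corollary~\ref{cor:extend}.
\end{proof}

\subsection{Components of full support}\label{subsec:rank}
We say that a subcategory of $\cN$ has \emph{full support} if one of its objects has a line bundle among its constituents.

\begin{lemma}\label{lem:constituents}
Let $a,b\in\cN$ satisfy $\RHom(b,a)=0$.
Let $S$ be a constituent of $b$ and $S'$ a constituent of $a$.
\begin{enumerate}
\item If $S=\cO(m)$ and $S'=\cO(n)$, then $n\ge m-1$.
\item If one of $S,S'$ is a line bundle and the other is a torsion sheaf, then the torsion sheaf is $\cO_z$ for some $z\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\delta\circ\ev$ is bijective, so $\ev$ is injective on the direct summand $\Ext^\bullet(S,S')$ of $\Ext^\bullet(\Phi b,\Phi a)$.

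(1) The fibres of a line bundle lie in degree zero, so $\ev$ kills $\Ext^1(\cO(m),\cO(n))$.
Hence this group vanishes.

(2) Let $T=\cO/\mathfrak{m}_y^\ell$ be the torsion sheaf.
In both cases $\Ext^\bullet(S,S')$ is a free module of rank one over $\End(T)=\cO/\mathfrak{m}_y^\ell$.
If $y\notin Z$, then $\ev$ vanishes on it, which is impossible.
So $y\in Z$.
A local parameter $t$ at $y$ acts by zero on $R_y(T)$, so $\ev$ kills $t\cdot\Ext^\bullet(S,S')$.
This forces $\ell=1$.
\end{proof}

The next lemma is the place where we use that both $Z_+$ and $Z_-$ have two elements.

\begin{lemma}\label{lem:algebra}
For $z\in Z$, let $H_z$ be graded vector spaces of the same dimension $r$.
Let $\Lambda\subset\prod_{z\in Z}\End^\bullet(H_z)$ be a graded unital subalgebra with $\dim\Lambda>3r^2$.
Then there are points $p\in Z_+$ and $q\in Z_-$ and idempotents $e,e'\in\Lambda$ of degree zero such that
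\[
\dim eH_z=\begin{cases}1&z=p,\\0&z\ne p,\end{cases}
\qquad
\dim e'H_z=\begin{cases}1&z=q,\\0&z\ne q.\end{cases}
\]
\end{lemma}
\begin{proof}
We first ignore the gradings.
Let $S_i$ be the simple $\Lambda$-modules, let $s_i=\dim S_i$, and let $\mu_{iz}$ be the multiplicity of $S_i$ in $H_z$.
Thus $\sum_i\mu_{iz}s_i=r$ for each $z$.
Since $\bigoplus_zH_z$ is faithful, $\mu_i=\sum_z\mu_{iz}$ is at least one.

Choose a composition series of $H_z$.
The radical of $\Lambda$ maps each term into the preceding one, and the endomorphisms of $H_z$ with this property form a space of dimension $\frac12(r^2-\sum_i\mu_{iz}s_i^2)$.
Summing over the four points and using $\dim\Lambda/\rad\Lambda=\sum_is_i^2$, we obtain
\[
3r^2<\dim\Lambda\le2r^2+\frac12\sum_i(2-\mu_i)s_i^2.
\]
Consequently
\begin{equation}\label{eq:large}
\sum_{\mu_i=1}s_i^2>2r^2.
\end{equation}
A simple module with $\mu_i=1$ occurs in exactly one $H_z$.
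Those which occur in a given $H_z$ satisfy $\sum s_i\le r$, so they contribute at most $r^2$ to \eqref{eq:large}.
Hence such modules occur at three or more points of $Z$, and in particular at a point $p\in Z_+$ and at a point $q\in Z_-$.
If $e$ is a primitive idempotent with $eS_i\ne0$, then $\dim eH_z=\mu_{iz}$.
So primitive idempotents belonging to these two simple modules have the required ranks.

It remains to see that they can be chosen of degree zero.
Write $1$ as a sum of orthogonal primitive idempotents of the degree zero part $\Lambda^0$.
It suffices to show that each such idempotent $e$ is primitive in $\Lambda$.
The algebra $e\Lambda^0e$ is local, and homogeneous elements of nonzero degree are nilpotent.
So the non-invertible homogeneous elements of $e\Lambda e$ are nilpotent and span an ideal of codimension one.
The trace of the regular representation vanishes on this ideal, hence on all positive powers of each of its elements.
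Thus the ideal consists of nilpotent elements, and $e\Lambda e$ is local.
\end{proof}

\begin{proposition}\label{prop:full}
If $\cN=\langle\cA,\cB\rangle$, then $\cA$ and $\cB$ cannot both have full support.
\end{proposition}
\begin{proof}
Suppose that they do.
By Lemma~\ref{lem:constituents}(2), every torsion constituent of an object of $\cA$ or $\cB$ is of the form $\cO_z$ with $z\in Z$.
Choose $x\in\bP^1\setminus Z$, and write the decomposition triangle of $(\cO_x,0)$ as
\[
a\to b\to(\cO_x,0)\to a[1],\qquad a\in\cA,\quad b\in\cB.
\]

\emph{Step 1: the constituents of $a$ and $b$.}
The map $\Phi b\to\cO_x$ is nonzero, since otherwise $\cO_x$ would be a constituent of $a$.
It vanishes on the torsion summands of $\Phi b$ and on the line bundles placed in nonzero degrees.
Therefore $\Phi a$ is obtained from $\Phi b$ by replacing the sum of the line bundles in degree zero with the kernel of a surjection from this sum to $\cO_x$.

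It follows that $a$ and $b$ have the same number $t_z$ of constituents $\cO_z$, and the same number $r\ge1$ of line bundle constituents.
If the latter are $\cO(m_1),\dots,\cO(m_r)$ for $b$ and $\cO(n_1),\dots,\cO(n_r)$ for $a$, then $\sum n_j=\sum m_i-1$.
Decompose
\[
\Ext^\bullet(\Phi b,\Phi a)=\Gamma_0\oplus\Gamma_1,
\]
where $\Gamma_1$ is the sum of the terms belonging to pairs of line bundles and $\Gamma_0$ is the sum of all the other terms.
By Lemma~\ref{lem:constituents}(1) we have $n_j-m_i\ge-1$ for all $i$ and $j$, so
\begin{equation}\label{eq:dims}
\dim\Gamma_1=\sum_{i,j}(n_j-m_i+1)=r^2-r,
\qquad
\dim\Gamma_0=\sum_{z\in Z}(2rt_z+2t_z^2).
\end{equation}

\emph{Step 2: a large algebra.}
As $x\notin Z$, the map $a\to b$ induces isomorphisms $R_za\simeq R_zb$ compatible with $d$ and $\theta$.
We denote both complexes by $R_z$, and their cohomology by $H_z$.
Then $\dim R_z=r+2t_z$ and $\dim H_z=r$.
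With these identifications $C=C(b,a)$ is the graded algebra $\prod_z\Cyc(R_z,R_z)$, and $D=D(b,a)$ is $\Hom^\bullet(R_+,R_-)$.

Let $C_0$ be the kernel of $C\to\prod_z\End^\bullet(H_z)$.
Lemma~\ref{lem:cycles}(1) and \eqref{eq:dims} give
\[
\dim C_0=\dim\Gamma_0,\qquad\dim C=\dim\Gamma_0+4r^2.
\]
The complexes $R_z(\cO_z)$ are acyclic, so $\ev(\Gamma_0)\subset C_0$.
Since $\RHom(b,a)=0$, the map $\delta\circ\ev$ is bijective.
In particular $\ev$ is injective, so $\ev(\Gamma_0)=C_0$ by dimension.
We conclude that
\begin{equation}\label{eq:delta}
\delta\colon C\to D\text{ is surjective, and it is injective on }C_0,
\end{equation}
and that $\dim D=\dim\Gamma_0+r^2-r$.

The kernel $\Lambda$ of $\delta$ consists of the elements of $C$ which commute with $\theta$, so it is a graded unital subalgebra.
It embeds in $\prod_z\End^\bullet(H_z)$ by \eqref{eq:delta}, and
\[
\dim\Lambda=\dim C-\dim D=3r^2+r.
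\]
Let $p,q,e,e'$ be as in Lemma~\ref{lem:algebra}.

\emph{Step 3: the contradiction.}
For every $z\in Z$, at least one of the complexes $eR_z$ and $e'R_z$ is acyclic.
Hence both
\[
e'Ce=\bigoplus_z\Cyc(eR_z,e'R_z)\quad\text{and}\quad eCe'=\bigoplus_z\Cyc(e'R_z,eR_z)
\]
lie in $C_0$, and Lemma~\ref{lem:cycles}(2) gives
\begin{equation}\label{eq:zero}
\chi(e'Ce)+\chi(eCe')=0.
\end{equation}
On the other hand, $\delta$ is a map of $\Lambda$-bimodules.
By \eqref{eq:delta} it restricts to isomorphisms of graded vector spaces
\[
e'Ce\simeq\Hom^\bullet(eR_+,e'R_-),\qquad eCe'\simeq\Hom^\bullet(e'R_+,eR_-).
\]
The complexes $eR_+$ and $e'R_-$ have one-dimensional cohomology, so $\chi(e'Ce)=\pm1$.
The complex $e'R_+$ is acyclic, so $\chi(eCe')=0$.
This contradicts \eqref{eq:zero}.
\end{proof}

\subsection{Components of finite support}\label{subsec:torsion}
In this section $\cC\subset\cN$ is an admissible subcategory such that every constituent of every object of $\cC$ is of the form $\cO_z$ with $z\in Z$.
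The complexes $R_zc$ are then acyclic for all $c\in\cC$.

For $c,c'\in\cC$ the map
\begin{equation}\label{eq:ev}
\ev\colon\Ext^\bullet(\Phi c,\Phi c')\to C(c,c')
\end{equation}
is bijective.
Indeed, it suffices to consider the pair of constituents $(\cO_z,\cO_z)$, for which both sides have dimension two.
The identity acts nontrivially on the fibre.
So does the class of \eqref{eq:m2}, because otherwise $R_z(\cO/\mathfrak{m}_z^2)$ would have dimension four.

\begin{lemma}\label{lem:rigid}
If $\cC\ne0$, there is a nonzero $b\in\cC$ such that $\delta\colon C(b,b)\to D(b,b)$ is surjective.
\end{lemma}
\begin{proof}
By \eqref{eq:les}, it is enough to find $b\ne0$ for which
\begin{equation}\label{eq:forget}
\Ext^\bullet(b,b)\to\Ext^\bullet(\Phi b,\Phi b)
\end{equation}
is injective.
Choose $z\in Z$ such that $\cO_z$ is a constituent of an object of $\cC$, and put $G=(\cO_z,0)$.

Assume that $z\in Z_+$, and let $b\to G$ be the right projection of $G$ to $\cC$.
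Since $R_-G=0$, for every $c\in\cC$ we have isomorphisms
\[
\Ext^\bullet(c,b)\xrightarrow{\sim}\Ext^\bullet(c,G)\xrightarrow{\sim}\Ext^\bullet(\Phi c,\cO_z).
\]
The last space is nonzero for some $c$, so $b\ne0$.
For $c=b$ the composite factors through \eqref{eq:forget}, which is therefore injective.

If $z\in Z_-$, let $G\to b$ be the left projection.
Now $R_+G=0$, so $\Ext^\bullet(b,c)\simeq\Ext^\bullet(\cO_z,\Phi c)$ for $c\in\cC$, and we conclude in the same way.
\end{proof}

\begin{proposition}\label{prop:torsion}
We have $\cC=0$.
\end{proposition}
\begin{proof}
Suppose not, and take $b$ as in Lemma~\ref{lem:rigid}.
Put $R=\bigoplus_zR_zb$, and let $\Lambda\subset C(b,b)$ be the kernel of $\delta$.
It contains the identity of $R$.
Among the nonzero homogeneous elements of $\Lambda$, choose one of minimal rank, say $\varphi\colon R\to R[n]$.
Let $W=\bigoplus_zW_z$ be its image.
It is a subcomplex of $R[n]$, and $\theta$ maps $W_+$ to $W_-$.

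We claim that $W$ is acyclic.
As $R$ is acyclic, we have
\[
H^i(W)\simeq H^{i+1}(\ker\varphi),\qquad H^{i+1}(\coker\varphi)\simeq H^{i+2}(W).
\]
By \eqref{eq:ev} and \eqref{eq:les}, the map $\varphi$ is induced by a morphism $b\to b[n]$ in $\cN$.
Its cone $c$ lies in $\cC$, so the middle term of the exact sequence of complexes
\[
0\to\coker\varphi\to\bigoplus_zR_zc\to(\ker\varphi)[1]\to0
\]
is acyclic.
Hence $H^{i+1}(\ker\varphi)\simeq H^{i+1}(\coker\varphi)$.
Altogether $H^i(W)\simeq H^{i+2}(W)$ for every $i$, and the claim follows because $W$ is bounded.

Consider the map
\[
\delta_W\colon\bigoplus_z\Cyc(W_z,W_z)\to\Hom^\bullet(W_+,W_-),\qquad\psi\mapsto\theta\psi_+-\psi_-\theta.
\]
Its source has Euler characteristic zero by Lemma~\ref{lem:cycles}(2), and so has its target.
We reach a contradiction by showing that $\delta_W$ is surjective with kernel $\kk$.

Write $\varphi=\iota\pi$, where $\pi\colon R\to W$ is surjective and $\iota\colon W\to R[n]$ is injective.
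Both maps commute with $d$ and $\theta$.
Every element of $\Hom^\bullet(W_+,W_-)$ has the form $\pi\xi\iota$ with $\xi\in D(b,b)$.
By the choice of $b$ we can write $\xi=\delta(\psi)$, and then $\pi\xi\iota=\delta_W(\pi\psi\iota)$.
So $\delta_W$ is surjective.

If $\psi$ is a nonzero homogeneous element of $\ker\delta_W$, then $\iota\psi\pi$ is a nonzero homogeneous element of $\Lambda$ of the same rank as $\psi$.
By the minimality of $\varphi$, the map $\psi$ is invertible, and in particular it has degree zero.
Thus $\ker\delta_W$ is a finite-dimensional division algebra placed in degree zero, so it equals $\kk$.
\end{proof}

\begin{proposition}\label{prop:indecomposable}
The category $\cN$ is indecomposable.
\end{proposition}
\begin{proof}
Let $\cN=\langle\cA,\cB\rangle$.
The decomposition triangle of $(\cO_{\bP^1},0)$ shows that one of the components has full support.
By Proposition~\ref{prop:full}, the objects of the other component have only torsion constituents.
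By Lemma~\ref{lem:constituents}(2), these constituents are of the form $\cO_z$ with $z\in Z$.
This component is therefore zero by Proposition~\ref{prop:torsion}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}\label{subsec:proof}

\begin{theorem}\label{thm:main}
Let $X\subset\bP^6$ be a smooth complete intersection of two quadrics.
With the notation of Section~\ref{subsec:triple}, both decompositions
\begin{align*}
\Db(X)&=\langle P_1,\dots,P_7,E_1,E_2,\cO_X,\cO_X(1),\cO_X(2)\rangle\\
&=\langle P_1,\dots,P_7,\cN,V,\cO_X(1),\cO_X(2)\rangle
\end{align*}
are maximal.
They have twelve and eleven components respectively, so $\Db(X)$ does not have the Jordan--H\"older property.
The exceptional collection
\[
(P_1,\dots,P_7,V,\cO_X(1),\cO_X(2))
\]
is not contained in any longer exceptional collection.
\end{theorem}
\begin{proof}
The first decomposition is given by Corollary~\ref{cor:extend} and Lemma~\ref{lem:triple}, and the second by Proposition~\ref{prop:decomposition}.
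The component $\cN$ is indecomposable by Proposition~\ref{prop:indecomposable}, and all the others are equivalent to $\Db(\kk)$.
So both decompositions are maximal.

Mutating $\cN$ to the left end of \eqref{eq:eleven}, we see that the right orthogonal of the ten exceptional objects is equivalent to $\cN$.
If an exceptional object could be inserted anywhere in this collection, mutating it to the left end would give an exceptional object of that orthogonal.
This is excluded by Lemma~\ref{lem:noexc}.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:gluing}}\label{app}

In this appendix we regard pretriangulated dg categories as $\kk$-linear stable $\infty$-categories, so that cones are functorial and all fibre products are homotopy fibre products.
We identify $\cP$ with $\Db(\bP^1)$, and write $\rho\colon\cT\to\cP$ for the right projection.
Put
\[
M=\rho E=\cO_Z=M_+\oplus M_-,\qquad M_\pm=\cO_{Z_\pm}.
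\]

Let $\cT'$ be the comma category of triples $(H,W,\mu)$, where $H\in\cP$, $W\in\Db(\kk)$ and $\mu\colon W\otimes M\to H$.
The complex of morphisms from $(H,W,\mu)$ to $(H',W',\mu')$ is
\begin{equation}\label{eq:comma}
\RHom(H,H')\times_{\RHom(W\otimes M,H')}\RHom(W,W').
\end{equation}

\begin{lemma}\label{lem:comma}
There is an equivalence $\cT\simeq\cT'$.
\end{lemma}
\begin{proof}
Send $G\in\cT$ to $(\rho G,\RHom(E,G),\mu)$, where $\mu$ is obtained by applying $\rho$ to the evaluation map $\RHom(E,G)\otimes E\to G$.
This exact functor takes $H\in\cP$ to $(H,0,0)$ and $E$ to $(M,\kk,\mathrm{id})$.
By \eqref{eq:comma}, the complexes of morphisms from these two objects to the image of $G$ are $\RHom(H,\rho G)=\RHom(H,G)$ and $\RHom(E,G)$.
Since $\cP$ and $E$ generate $\cT$, the functor is fully faithful.
It is essentially surjective because the natural map $W\otimes(M,\kk,\mathrm{id})\to(H,W,\mu)$ has a cone of the form $(H',0,0)$.
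\end{proof}

\begin{proposition}[{=Proposition~\ref{prop:gluing}}]
The category $\cT$ contains an exceptional object $V$ whose right orthogonal is equivalent to $\cN$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:comma} we may work in $\cT'$.
Giving $\mu$ is the same as giving two morphisms
\[
\mu_+\colon W\otimes M_+\to H,\qquad\mu_-\colon W\to\RHom(M_-,H).
\]
Let $V=(M_+,\kk,\mathrm{pr})$, where $\mathrm{pr}\colon M\to M_+$ is the projection.
By \eqref{eq:comma},
\[
\RHom\bigl(V,(H,W,\mu)\bigr)=\RHom(M_+,H)\times_{\RHom(M,H)}W\simeq\fib(\mu_-).
\]
Since $M_+$ and $M_-$ have disjoint supports, $\RHom(M_-,M_+)=0$.
Hence $\RHom(V,V)=\kk$, and $V$ is exceptional.
Its right orthogonal consists of the triples for which $\mu_-$ is an isomorphism.

Let $F$ be the cone of $\mu_+$.
Rotation of triangles identifies the data $(H,W,\mu_+)$ with the data $(F,W,\nu)$, where $\nu\colon F\to W[1]\otimes M_+$.
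By the adjunction between restriction to a point and push-forward, giving $\nu$ is the same as giving a morphism
\[
F_+\to W[1].
\]
Using $\RHom(M_-,M_+)=0$ again, and choosing local parameters at the points of $Z_-$, we obtain functorial isomorphisms
\[
\RHom(M_-,H)\simeq\RHom(M_-,F)\simeq F_-[-1].
\]
So giving $\mu_-$ is the same as giving a morphism $W[1]\to F_-$.

We have identified $\cT'$ with the category of objects $F\in\Db(\bP^1)$ and $W\in\Db(\kk)$ equipped with morphisms
\[
F_+\to W[1]\to F_-,
\]
and the right orthogonal of $V$ with the full subcategory where the second morphism is invertible.
Taking $\theta$ to be the composite identifies this subcategory with the category of pairs $(F,\theta)$, whose complexes of morphisms are given by \eqref{eq:RHomN}.
This is $\cN$.
\end{proof}

\end{document}
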